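# A series for complex coordinates on almost complex Banach manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Beltiţă's theorem that a torsion-free real analytic almost complex structure on a real analytic Banach manifold is integrable. The complex charts are written down as explicit series, whose Cauchy–Riemann equations follow from a telescoping sum. The proof uses neither complexification, nor the Frobenius theorem, nor any existence theorem for differential equations.

## 1. Introduction

The purpose of this paper is to prove, by a direct formula, that a real analytic almost complex structure with vanishing torsion on a Banach manifold comes from complex coordinates. In finite dimensions this goes back to [EF51] and [Fr55], and it holds even for smooth structures [NN57]. On Banach manifolds the smooth version is false [Pa00], while the real analytic version is Theorem 7 of [Be05]. We obtain that theorem in full generality (Theorem 6 below).

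The proofs known to us in infinite dimensions follow the finite-dimensional pattern; see [Be05], the appendix of [Tu05] and the account in [GLT24], and compare [Pe70]. One extends the structure holomorphically to a complexified chart and checks that its eigenspaces form an involutive subbundle there. One then integrates this subbundle by the holomorphic Frobenius theorem, and restricts the resulting submersion to the real points. Most of the work lies in the Frobenius theorem, which needs differential equations with parameters in Banach spaces. The argument below replaces all these steps, and stays in the original real chart.

Here is the idea. In a chart, the structure provides Cauchy–Riemann operators $D_a$, indexed by the vectors $a$ of the model space. Suitably normalized, they commute when the torsion vanishes. The desired coordinate map is then

$$f(x)=\sum_{n=0}^\infty\frac{(-1)^n}{n!}\,(D_a^n\,\mathrm{id})(x)\Big|_{a=x}.$$

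Applying $D_b$ makes the series telescope, and one estimate for power series shows that it converges. Apart from elementary calculus, the only result we need is the inverse mapping theorem.

The individual devices are classical. Passing to commuting vector fields is the first step of well-known proofs of the Frobenius theorem, such as [Lu92]. The series is a Lie series in the sense of [Gr60]. Sums of the same shape occur as the Dixmier map of a locally nilpotent derivation [Fre06], and as formal solutions of systems of complex vector fields (compare [Tr92]). The estimate on shrinking balls is the one familiar from [Ov65]. Our contribution is to combine these into a basis-free formula for the chart that can be verified directly on a real Banach space. We have not found this proof in the literature.

Section 2 contains the whole proof of the integrability theorem. For completeness, Section 3 derives its application to homogeneous spaces by the usual Lie-theoretic argument.

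We close with notation. For Banach spaces $X,Y$, let $\mathcal B^n(X,Y)$ be the space of bounded **real** $n$-linear maps $X^n\to Y$. It is a complex Banach space if $Y$ is. We put $\mathcal B(X)=\mathcal B^1(X,X)$ and identify $\mathcal B^1(X,\mathcal B^n(X,Y))$ with $\mathcal B^{n+1}(X,Y)$. The differential of a map $g$ at $x$ is $g'_x$. A vector field $u$ acts by $ug=g'u$, and $[u,v]=v'u-u'v$, so that $[u,v]g=u(vg)-v(ug)$.

Let $\mathcal A_r(Y)$ be the Banach space of maps on the ball $B_X(0,r)$ of the form

$$g(x)=\sum_{k\ge0}g_k(x,\dots,x),\qquad \|g\|_r:=\sum_{k\ge0}\|g_k\|\,r^k<\infty,$$

with $g_k\in\mathcal B^k(X,Y)$ symmetric. These maps are real analytic and satisfy $\|g(x)\|\le\|g\|_r$. Conversely, every map that is real analytic near $0$ belongs to $\mathcal A_r(Y)$ for small $r$ (see [Up85, §1] for power series in Banach spaces). For a bounded bilinear map $\beta$ and $s,\delta>0$ we have

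$$\|\beta(g,h)\|_s\le\|\beta\|\,\|g\|_s\,\|h\|_s,\qquad \|g'\|_s\le\delta^{-1}\|g\|_{s+\delta}.\tag{1}$$

The first inequality follows by multiplying the series, since symmetrization does not increase norms. The second follows by termwise differentiation, since $ks^{k-1}\delta\le(s+\delta)^k$.

The inverse mapping theorem is used in the following form. A real analytic map between open subsets of Banach spaces, with invertible differential at a point, restricts to a real analytic diffeomorphism from a neighborhood of that point onto an open set.

## 2. General results

**Definition 1.** An *almost complex structure* on a Banach manifold $M$ is a field of bounded operators $J_p\in\mathcal B(T_pM)$ with $J_p^2=-1$. If $J$ is smooth, its *torsion* is given on local smooth vector fields by

$$\Omega(u,v)=[u,v]-[Ju,Jv]+J\big([Ju,v]+[u,Jv]\big).$$

**Notation 2.** Let $X$ be a real Banach space, and let $x\mapsto J_x\in\mathcal B(X)$ be a real analytic almost complex structure near $0\in X$. We make $X$ a complex Banach space by setting $\mathrm i x:=J_0x$ and passing to the equivalent norm $\sup_{t\in\mathbb R}\|\mathrm e^{\mathrm it}x\|$. The operators $J_x$ need not commute with $\mathrm i$.

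Fix $r>0$ so small that $\|J-J_0\|_r\le1$, and put $U=B_X(0,r)$. Since $1-\mathrm iJ=2-\mathrm i(J-J_0)$, the Neumann series in the Banach algebra $\mathcal A_r(\mathcal B(X))$ gives

$$A:=(1-\mathrm iJ)^{-1},\qquad \|A\|_r\le1,\qquad\|JA\|_r\le2.$$

Let $g$ be a smooth map from $U$ into any complex Banach space $Y$. For a smooth vector field $u$ and a vector $a\in X$, define

$$\bar\partial_ug=g'u+\mathrm i\,g'Ju,\qquad D_ag=\bar\partial_{Aa}\,g.$$

These operators are complex-linear in $g$. If $\ell\colon X\to Y$ is bounded and antilinear, then

$$\bar\partial_u\ell=\ell(u-\mathrm iJu),\qquad\text{hence}\qquad D_a\ell=\ell(a).\tag{2}$$

Moreover $(1-\mathrm iJ)J=\mathrm i(1-\mathrm iJ)$, so $A(\mathrm ia)=JAa$. Since $\bar\partial_{Ju}=-\mathrm i\,\bar\partial_u$, we get

$$D_{\mathrm ia}=-\mathrm i\,D_a.\tag{3}$$

Finally, let $T_0=\mathrm{id}\colon U\to X$, and define $T_n\colon U\to\mathcal B^n(X,X)$ recursively by $T_{n+1}=T_n'A+\mathrm i\,T_n'JA$. In other words,

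$$T_n(x)(a_1,\dots,a_n)=(D_{a_1}\cdots D_{a_n}\mathrm{id})(x).$$

The $n$-th term of our series, apart from its coefficient, is $f_n(x):=T_n(x)(x,\dots,x)$.

**Lemma 3.** *If $\Omega=0$, then $D_aD_b=D_bD_a$ for all $a,b\in X$.*

*Proof.* Put $u=Aa$, $v=Ab$ and $w=[u,v]-[Ju,Jv]$. The equation $\Omega(u,v)=0$ says that $[Ju,v]+[u,Jv]=Jw$. Expanding the commutator, we obtain for every $Y$ and every smooth $g\colon U\to Y$

$$D_aD_bg-D_bD_ag=\big([u,v]-[Ju,Jv]\big)g+\mathrm i\big([Ju,v]+[u,Jv]\big)g=\bar\partial_wg.$$

Take for $g$ the identity map $\ell$ from $X$ onto its conjugate space, that is, onto $X$ with $\mathrm i$ replaced by $-\mathrm i$. This map is antilinear. By (2), both $D_a\ell$ and $D_b\ell$ are constant, so the left side vanishes, while the right side is $\ell(w-\mathrm iJw)$. Thus $(1-\mathrm iJ)w=0$, and so $w=0$. ∎

**Lemma 4.** *If $\Omega=0$, then for all $b\in X$, $x\in U$ and $N\ge0$,*

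$$D_b\Big(\sum_{n=0}^N\frac{(-1)^n}{n!}f_n\Big)(x)=\frac{(-1)^N}{N!}\,T_{N+1}(x)(b,x,\dots,x).$$

*Proof.* Put $h_n(x)=T_{n+1}(x)(b,x,\dots,x)$ and $h_{-1}=0$. The map $T_n(x)$ is symmetric by Lemma 3, and antilinear in each argument by (3).

Apply $D_b$ to $f_n(x)=T_n(x)(x,\dots,x)$ using the product rule. Differentiating the coefficient $T_n$ gives $h_n(x)$. Differentiating one of the $n$ arguments, with everything else held fixed, replaces that argument by $b$, according to (2). By symmetry, each of these $n$ terms equals $h_{n-1}(x)$. Hence

$$D_bf_n=h_n+n\,h_{n-1},$$

and the sum telescopes. ∎

**Lemma 5.** *For all $n\ge0$ we have $\|T_n\|_{r/2}\le r\,n!\,(6\mathrm e/r)^n$.*

*Proof.* The recursion and (1) give

$$\|T_{k+1}\|_s\le3\,\|T_k'\|_s\le3\,\delta^{-1}\|T_k\|_{s+\delta}\qquad\text{whenever }s+\delta\le r.$$

For $n\ge1$, apply this $n$ times with $\delta=r/(2n)$. Since $\|T_0\|_r\le r$, we get $\|T_n\|_{r/2}\le r\,(6n/r)^n$. Now use $n^n\le\mathrm e^n\,n!$. The case $n=0$ is clear. ∎

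We can now prove the integrability theorem, which is [Be05, Theorem 7].

**Theorem 6.** *For a real analytic almost complex structure $J$ on a real analytic Banach manifold $M$, the following are equivalent:*

(i) *The torsion of $J$ vanishes.*

(ii) *$M$ has a complex Banach manifold structure that induces the given real analytic structure, and for which $J$ is multiplication by $\mathrm i$ on every tangent space.*

*Proof.* We proceed in four steps.

$1^\circ$ Assume (ii). In a holomorphic chart $J$ is the constant operator $\mathrm i$, so

$$J\big([Ju,v]+[u,Jv]\big)=\mathrm iv'\mathrm iu+u'v-v'u-\mathrm iu'\mathrm iv=[Ju,Jv]-[u,v].$$

This is (i).

$2^\circ$ From now on assume (i). Choose a real analytic chart centered at a given point of $M$, and use Notation 2. Put $\rho=r/(12\mathrm e)$. By (1) and Lemma 5,

$$\|f_n\|_\rho\le\rho^n\,\|T_n\|_{r/2}\le r\,n!\,2^{-n}.$$

Therefore

$$f:=\sum_{n=0}^\infty\frac{(-1)^n}{n!}\,f_n$$

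converges in $\mathcal A_\rho(X)$. Thus $f$ is real analytic on $B_X(0,\rho)$, and by (1) the series may be differentiated termwise there.

We have $f_0=\mathrm{id}$ and $T_1(0)=A_0+\mathrm iJ_0A_0=0$. Hence $f_n(x)=O(\|x\|^2)$ for every $n\ge1$, and $f'_0=\mathrm{id}$. By the inverse mapping theorem, $f$ is a real analytic diffeomorphism near $0$.

$3^\circ$ For $\|x\|<\rho$, Lemma 5 bounds the norm of the right side in Lemma 4 by $6\mathrm e\,(N+1)\,2^{-N}\|b\|$, which tends to $0$. Hence $D_bf=0$ for every $b\in X$. As $A_x$ is onto, this means that $f'_x+\mathrm i f'_xJ_x=0$, that is,

$$f'_x\,J_x=\mathrm i\,f'_x\qquad\text{for all }x\in B_X(0,\rho).$$

$4^\circ$ We have covered $M$ by real analytic charts, with values in complex Banach spaces, whose differentials carry $J$ into multiplication by $\mathrm i$. The transition maps between these charts have complex-linear differentials, so they are holomorphic. This atlas gives (ii). ∎

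**Remark 7.** Lemmas 3 and 4 hold for smooth $J$, near any point, with the same proofs. Analyticity serves only to make the series converge, and [Pa00] shows that it cannot be dropped from Theorem 6.

As an illustration, take the structure on the unit disc whose $(0,1)$-vectors are spanned by $\partial_{\bar z}-z\partial_z$. Then $D_a=\bar a(\partial_{\bar z}-z\partial_z)$ and $f_n=(-\bar z)^nz$. The series gives the coordinate $f=z\,\mathrm e^{\bar z}$.

## 3. The case of homogeneous spaces

**Notation 8.** Let $H$ be a Banach–Lie subgroup of a real Banach–Lie group $G$, with Lie algebra $\mathfrak h$ complemented in $\mathfrak g$. Neither group need be connected. We use the following standard facts [Up85, §8]. The quotient $G/H$ is a real analytic manifold on which $G$ acts analytically, and $\pi\colon G\to G/H$ is an analytic principal bundle. The tangent space at $p_0=\pi(1)$ is $\mathfrak g/\mathfrak h$, and $H$ acts on it through $\mathrm{Ad}$.

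In this section $\mathrm i$ is the imaginary unit of the complexified spaces. For a $G$-invariant almost complex structure $J$ on $G/H$, let $\mathfrak k_J\subseteq\mathfrak g_{\mathbb C}$ be the preimage of $\operatorname{Ker}(J_{p_0}-\mathrm i)\subseteq(\mathfrak g/\mathfrak h)_{\mathbb C}$.

The next result is Theorem 15 of [Be05]. See [Fr55] for finite dimensions, and [GLT24] for a correction to the argument in [Be05] and a treatment of uncomplemented subalgebras.

**Theorem 9.** *The map $J\mapsto\mathfrak k_J$ is a bijection from the invariant complex structures on $G/H$ onto the closed complex subalgebras $\mathfrak k\subseteq\mathfrak g_{\mathbb C}$ satisfying*

$$\mathfrak k+\bar{\mathfrak k}=\mathfrak g_{\mathbb C},\qquad\mathfrak k\cap\bar{\mathfrak k}=\mathfrak h_{\mathbb C},\qquad\mathrm{Ad}(H)\mathfrak k\subseteq\mathfrak k.\tag{4}$$

*Proof.* $1^\circ$ Invariant almost complex structures correspond to operators $J_{p_0}\in\mathcal B(\mathfrak g/\mathfrak h)$ that have square $-1$ and commute with $H$. Each such structure is real analytic, since it is obtained by translating $J_{p_0}$ along analytic local sections of $\pi$.

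Taking the $\mathrm i$-eigenspace identifies these operators with the closed $H$-invariant complex subspaces $W$ such that $(\mathfrak g/\mathfrak h)_{\mathbb C}=W\oplus\bar W$. Their preimages are exactly the closed complex subspaces satisfying (4). By Theorem 6, it remains to show that $\Omega=0$ if and only if $\mathfrak k=\mathfrak k_J$ is a subalgebra.

$2^\circ$ The local fields of type $(1,0)$ are those of the form $u-\mathrm iJu$ with $u$ real, and

$$[u-\mathrm iJu,\,v-\mathrm iJv]=[u,v]-[Ju,Jv]-\mathrm i\big([Ju,v]+[u,Jv]\big).$$

Hence $\Omega=0$ if and only if these fields are closed under brackets.

$3^\circ$ Let $\xi,\eta$ be local fields of type $(1,0)$. Lift them locally to $G$, and represent the lifts by $\mathfrak g_{\mathbb C}$-valued functions $\varphi,\psi$ using left translations. By invariance, a vector at $g\in G$ projects to a vector of type $(1,0)$ exactly when its representative lies in $\mathfrak k$. So $\varphi$ and $\psi$ take values in $\mathfrak k$.

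The bracket of the lifts is a lift of $[\xi,\eta]$. At $g$ it is represented by $[\varphi(g),\psi(g)]$ plus directional derivatives of $\varphi$ and $\psi$. These derivatives lie in $\mathfrak k$, because $\mathfrak k$ is closed. Thus $[\xi,\eta]$ is of type $(1,0)$ at $\pi(g)$ if and only if $[\varphi(g),\psi(g)]\in\mathfrak k$.

Finally, $\varphi(1)$ and $\psi(1)$ can be arbitrary elements of $\mathfrak k$. Indeed, we may prescribe any values of type $(1,0)$ for $\xi,\eta$ at $p_0$, and then add constants from $\mathfrak h_{\mathbb C}$ to the lifts. This proves the required equivalence. ∎
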